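# Equidistribution of Husimi zeros at the crystal rate for quantum cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eigenstate of a quantized cat map is determined by the $N$ zeros of its Husimi density, where $N=(2\pi\hbar)^{-1}$. For special values of $N$, Nonnenmacher constructed a few eigenstates whose zeros form a lattice. We prove that for *every* $N$ there is a *complete* orthonormal eigenbasis in which each zero pattern lies within $N^{-1/2+\varepsilon}$ of the Liouville measure in quadratic transport distance. Each pattern also integrates $C^2$ observables with error $N^{-1+\varepsilon}$. Both exponents are those of a well-distributed lattice, and no set of $N$ points does better. The same rates hold for *all* eigenstates when the prime factors of $N$ stay in a fixed finite set and, under the generalized Riemann hypothesis, for almost all $N$.

## 1. Introduction

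A quantum state $\psi$ on the torus $\mathbb T^2$ can be described by the zeros $x_1,\dots,x_N$ of its Husimi density $H_\psi$. Leboeuf and Voros [1] conjectured that, for eigenstates of a chaotic map, the measure
$$\mu_\psi=\frac1N\sum_{j=1}^N\delta_{x_j}$$
approaches the Liouville measure $dx$ as $N\to\infty$. The first rigorous examples were the crystalline eigenstates of cat maps built by Nonnenmacher [2]. The best of them vanish on a lattice of mesh of order $N^{-1/2}$. They require arithmetical conditions on $N$, and usually span a small subspace.

Later work reached the zeros through the mass $H_\psi\,dx$. Equidistribution of the mass implies that of the zeros [3, 4]; an effective version for modular forms is given in [5]. This principle applies to the Hecke eigenbases of Kurlberg and Rudnick [6], and to all eigenstates for almost all $N$ [7]. The argument needs only a lower bound for the mass of open sets, so the full support theorem [8, 9] gives the qualitative statement for all cat eigenstates.

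The quantitative results remain far from the lattice scale. Chang and Zelditch [10] reach logarithmic scales for the zeros of almost all eigenstates. For maps congruent to the identity modulo 4, Han [11] proves that the mass of all Hecke eigenstates equidistributes in discs of radius $N^{-\beta}$ for $\beta<1/24$, and that of almost all of them for $\beta<1/12$. The mass also has intrinsic limits. Its Fourier coefficients are $O(N^{-1/2})$ for Hecke eigenstates with $N$ prime [12], but can be as large as $N^{-1/3}$ for prime powers [13].

In this paper we show that the zeros are much more regular than these rates suggest. For every hyperbolic $S\in{\rm SL}(2,\mathbb Z)$ and every $N$, we construct an orthonormal eigenbasis all of whose members satisfy
$$W_2(\mu_\psi,dx)\le C_{S,\varepsilon}N^{-1/2+\varepsilon},\qquad \Big|\int f\,d\mu_\psi-\int f\,dx\Big|\le C_{S,\varepsilon}N^{-1+\varepsilon}\|\Delta f\|_\infty .\tag{1}$$
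Here $f\in C^2(\mathbb T^2)$, and $W_2^2$ is the least mean square displacement needed to transport one measure onto the other. Both exponents are optimal. It follows that the zeros equidistribute in almost all discs of radius $N^{-1/2+\varepsilon}$, and in all discs of radius $N^{-1/4+\varepsilon}$.

The reason for the gain is that a displacement of zeros requires a *hole*, a region where $H_\psi$ is exponentially small. The total area of the holes is quadratic in the Fourier coefficients of $H_\psi$, and a few moderately large coefficients cannot create a hole.

The paper is organized as follows. Section 2 recalls the quantum setting. Section 3 turns the above remark into an inequality valid for any state. Section 4 builds the eigenbasis and bounds its matrix elements, first for prime powers and then for composite $N$. Section 5 contains the main result (Proposition 3), its extension to arbitrary eigenstates, and the lower bounds. Two calculations are left to the appendices.

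## 2. Quantum cat maps and Husimi densities

We fix $S\in{\rm SL}(2,\mathbb Z)$ with $|{\rm tr}\,S|>2$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $S$, and on $\varepsilon>0$ when it appears. We write $A\asymp B$ for a two-sided bound, and $e(t)=e^{2\pi it}$.

Let $\mathcal H=\mathcal H_{N,\kappa}$ be the $N$-dimensional space of torus states, with any Floquet parameter $\kappa$ for which the quantum map $U=U_S$ preserves $\mathcal H$ [2, 14]. The Weyl translations $T(n)$ by the vectors $n/N$, $n\in\mathbb Z^2$, act irreducibly on $\mathcal H$. With $\omega$ the suitably oriented area form,
$$T(n)T(n')=e\Big(\frac{\omega(n,n')}{2N}\Big)T(n+n'),\qquad UT(n)U^{-1}=T(Sn).\tag{2}$$
As $n$ runs through the residues modulo $N$, the $T(n)$ form an orthogonal basis of ${\rm End}\,\mathcal H$. An invariant $\kappa$ has denominator dividing $d=2|{\rm tr}\,S-2|$, so $T(n)$ depends only on $n$ modulo $dN$.

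The integral quadratic form $Q(n)=\omega(n,Sn)$ has the non-square discriminant $D=({\rm tr}\,S)^2-4$. Thus $Q(n)\ne0$ for $n\ne0$. We denote by $P(N)$ the order of $S$ modulo $N$.

For a unit vector $\psi$, we normalize $H=H_\psi$ by $\int H\,dx=1$ and use two standard formulas [3]:
$$|\widehat H(-n_2,n_1)|=e^{-\pi|n|^2/2N}\,|\langle T(n)\psi,\psi\rangle|,\qquad \Delta\log H=4\pi N(\mu_\psi-1).\tag{3}$$
The first gives $H\le(1+\sqrt{2N})^2\le6N$. We introduce the potential of the zeros and its mean,
$$w=\frac1{4\pi N}\log\frac{6N}{H},\qquad E(\psi)=\int_{\mathbb T^2}w\,dx .$$
Then $w\ge0$ and $\Delta w=1-\mu_\psi\le1$.

## 3. Strategy: from matrix elements to zeros

In this section $\psi$ is any unit vector.

### 3.1 The potential controls the zeros

The use of the potential to bound a transport distance follows Sodin and Tsirelson [15]. We need the following form.

**Lemma 1.** *One has $W_2(\mu_\psi,dx)^2\le4E(\psi)$, and $|\int f\,d\mu_\psi-\int f\,dx|\le E(\psi)\|\Delta f\|_\infty$ for $f\in C^2$.*

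*Proof.* The second bound follows from $\int f\,(dx-d\mu_\psi)=\int w\,\Delta f\,dx$. For the first, Kantorovich duality [16] provides continuous functions $f,f^*$ with
$$\tfrac12W_2^2=\int f\,dx-\int f^*d\mu_\psi,\qquad f(x)=\min_y\big(f^*(y)+\tfrac12{\rm dist}(x,y)^2\big).$$
We have $f\le f^*$. Also $f(x)-|x|^2/2$ is concave on the plane, so $\Delta f\le2$ as a distribution. Applying the previous identity to mollifications of $f$, and using $w\ge0$, gives $\frac12W_2^2\le2E(\psi)$. ∎

### 3.2 Counting the holes

Consider a dyadic square of side $1/L$ on which $w$ has mean $\bar w$. Let $y$ be within distance $2/L$ of it. After lifting to the plane, the square lies in the disc of radius $4/L$ about $y$. The function $w(x)-|x-y|^2/4$ is superharmonic and $w\ge0$, so
$$w(y)\ge\frac{\bar w}{16\pi}-\frac2{L^2}.\tag{4}$$
We call the square *heavy* if $\bar w\ge160/L^2$. Since $\max H\ge1$, we have $\min w\le1$. By (4), the unit square is therefore never heavy, that is, $E(\psi)<160$.

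Suppose that $L^2\le N/\log(72N)$. Then (4) gives $w\ge L^{-2}$, and hence $H\le1/12$, within distance $2/L$ of a heavy square.

We detect these holes with a trigonometric kernel of the kind used in sphere packing bounds [17]. For $L\ge2$, set
$$u(t)=\sqrt{2/L}\sum_{j=1}^{L-1}\sin(\pi j/L)\,e(jt),\qquad s(x)=\sin^2\pi x_1+\sin^2\pi x_2 .$$
Then $|u(x_1)u(x_2)|^2$ is a probability density, under which $s$ has mean $\bar s=2\sin^2(\pi/2L)$. The kernel
$$\Theta(x)=\big(2-s(x)/\bar s\big)\,|u(x_1)u(x_2)|^2$$
satisfies $\int\Theta=1$ and $\int|\Theta|\le3$, and its frequencies have $|n|_\infty<L$. Since $s(x)\ge4|x|^2$ on $[-\frac12,\frac12]^2$, we have $\Theta\le0$ at distance more than $2/L$ from the origin. Consequently
$$\Theta*H\le\tfrac14\quad\text{on every heavy square of side }1/L.\tag{5}$$

**Proposition 1.** *Let $L_0\ge1$ be a power of 2 with $L_0^2\le N/\log(72N)$. Suppose that for each power of two $L\le L_0$ there are functions $F_1,F_2\ge0$ on $\{0<|n|_\infty<L\}$ such that*
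$$|\langle T(n)\psi,\psi\rangle|\le F_1(n)+F_2(n),\qquad\sum F_1^2\le V(L),\qquad\sum F_2\le\tfrac1{12}.$$
*Then $E(\psi)\lesssim L_0^{-2}+\sum_LV(L)/L^2$.*

*Proof.* By (3), we can write $\Theta*H-1=h_1+h_2$ with $\|h_1\|_2^2\le9V(L)$ and $\|h_2\|_\infty\le1/4$. By (5), $|h_1|\ge1/2$ on the heavy squares of side $1/L$. Their total area is thus at most $36V(L)$.

We now make a Calderón–Zygmund decomposition. Select the maximal heavy squares among those of side at least $1/L_0$. The parent of a selected square is not heavy, so $w$ has mean at most $2560/L^2$ on a selected square of side $1/L$. The rest of the torus is tiled by non-heavy squares of side $1/L_0$. Summing the integrals of $w$ gives the result. ∎

## 4. Matrix elements of Hecke eigenstates

As in [6], we diagonalize $U$ together with its arithmetical symmetries. We need bounds that are uniform in $n$ and that locate the large matrix elements.

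### 4.1 Reduction to prime powers

Let $e_p$ be the standard character of $\mathbb Q_p/\mathbb Z_p$, so that $e(t)=\prod_pe_p(t)$ for rational $t$. For $p\mid dN$ and $v\in\mathbb Z_p^2$, put $T_p(v)=T(n)$, where $n\equiv v$ modulo the $p$-part of $dN$ and $n\equiv0$ modulo the remaining part. Then
$$T_p(v)T_p(v')=e_p\Big(\frac{\omega(v,v')}{2N}\Big)T_p(v+v').\tag{6}$$
The algebras attached to different primes commute, generate ${\rm End}\,\mathcal H$, and are normalized by $U$. Therefore
$$\mathcal H=\bigotimes_p\mathcal H_p,\qquad T(n)=\bigotimes_pT_p(n),\qquad U=\bigotimes_pU_p .$$
The dimension of $\mathcal H_p$ is the $p$-part $q=p^k$ of $N$. We discard the one-dimensional factors.

We use the standard theory of the $p$-adic Heisenberg group [18, Ch. 2]. Over $\mathbb Q_p^2$, the relations (6) have a unique irreducible unitary representation. It carries operators $V_g$, for $g\in{\rm SL}(2,\mathbb Q_p)$, determined up to phases by $V_gT_p(v)V_g^{-1}=T_p(gv)$. The space $\mathcal H_p$ identifies with one joint eigenspace of $T_p(q\mathbb Z_p^2)$, and $U_p$ with a multiple of $V_S$ restricted to it.

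We call $p$ *bad* if $p\mid6D$, and *good* otherwise. The bad primes include the prime divisors of $d$. They are finite in number, so our constants may depend on them. We choose a compact group $G\ni S$ as follows.

- For good $p$, $G$ is the centralizer of $S$ in ${\rm SL}(2,\mathbb Z_p)$. It preserves $\mathcal H_p$, which is here the space fixed by $T_p(q\mathbb Z_p^2)$.
- For bad $p$, $G$ is the closure of the powers of $S$. Since $S$ has infinite order, $G$ is open in that centralizer.

In both cases $G$ has a topological generator $g_0$. An eigenvector of $V_{g_0}$ in $\mathcal H_p$ is an eigenvector of every $V_g$ with $g\in G$, and in particular of $U_p$.

**Lemma 2.** *There is an orthonormal eigenbasis of $U_p$ with the following property. For any two members $\psi,\psi'$, equal or not, there is a set $\mathcal R\subset\mathbb Z_p$ of size $O(1)$ such that, for $n\in\mathbb Z^2\setminus\{0\}$, the element $F(n)=\langle T_p(n)\psi,\psi'\rangle$ satisfies*
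$$|F(n)|^2\lesssim\frac{k^2}q\max_{r\in\mathcal R}\gcd(Q(n)-r,q),\qquad|F(n)|^4\lesssim\frac{k^4}q\gcd(Q(n),q).$$

The next two subsections prove this lemma. For $p$-adic quantities, $|\cdot|$ denotes the absolute value on $\overline{\mathbb Q}_p$ with $|p|=1/p$, and we put $h=1/q$. Since $|F|\le1$, it suffices to prove
$$|F|^2\lesssim\frac{k^2h}{\min_r|Q(n)-r|},\qquad|F|^4\lesssim\frac{k^4h}{|Q(n)|}.\tag{7}$$
The numbers $r$ may be taken in $\overline{\mathbb Q}_p$, because replacing $r$ by a nearest point of $\mathbb Z_p$ does not increase $|Q(n)-r|$. For bad $p$ we may assume $k$ large, the lemma being trivial for bounded $q$.

### 4.2 Powers of a non-splitting prime

Suppose that $D$ is not a square in $\mathbb Q_p$. We identify $\mathbb Q_p^2$ with the field $K=\mathbb Q_p(\sqrt D)$, so that $G$ acts by multiplication by elements of norm one. Then $Q(v)$ is a constant multiple of ${\rm Nm}\,v=v\bar v$, and $\omega(v,v')$ is a constant multiple of $(v\bar v'-\bar vv')/\sqrt D$. For good $p$, the field is unramified, we identify $\mathbb Z_p^2$ with its ring of integers, and both constants are units.

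**Cells.** The following decomposition extends the translated square lattices of [2]; related ones are used in [19]. For a lattice $\Lambda\subset K$, let ${\rm Fix}\,\Lambda$ be the space fixed by $T_p(\Lambda)$, and let $\Lambda^\perp=\{v:\omega(v,\Lambda)\subset N\mathbb Z_p\}$.

Take for $\Lambda$ the largest ball about 0 with $\omega(\Lambda,\Lambda)\subset2N\mathbb Z_p$. Then $B=\Lambda^\perp$ is a ball, whose radius we call $\rho$. The representation space is the orthogonal sum of the spaces $T_p(z)\,{\rm Fix}\,\Lambda$, for $z\in K/B$. We distinguish two cases.

*Case I: $p$ is bad or $k$ is even.* Here $\rho^2\asymp h$, and we set $\sigma=\rho$. The cells are the cosets $C=z+B$, with associated spaces $\mathcal H_C=T_p(z)\,{\rm Fix}\,\Lambda$.

*Case II: $p$ is good and $k$ is odd.* Here $\rho^2=ph$, and $\Lambda$ has radius $\sigma=\rho/p$. We keep $B$ as a single cell, with $\mathcal H_B={\rm Fix}\,\Lambda$. For $|z|>\rho$, the lattice
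$$\Lambda_z=\Lambda+\{tz\sqrt D:\ t\in\mathbb Q_p,\ |tz|\le\rho\}$$
is self-dual and depends only on $z+B$. We subdivide the cosets other than $B$ into the cells $C=z+\Lambda_z$, with associated lines $\mathcal H_C=T_p(z)\,{\rm Fix}\,\Lambda_z$.

In both cases we call $B$ the central cell, and $\sigma^2\lesssim h\lesssim\rho^2$. We have $V_g\mathcal H_C=\mathcal H_{gC}$ for $g\in G$. Moreover, $T_p(v)\mathcal H_C$ is orthogonal to $\mathcal H_{C'}$ unless $C+v$ meets $C'$. This follows by comparing the characters through which the intersection of the two defining lattices acts.

Since $q\mathbb Z_p^2\subset\Lambda$, the space $\mathcal H_p$ is a sum of spaces $\mathcal H_C$. We obtain our basis by diagonalizing $V_{g_0}$ separately over each $G$-orbit $\mathcal O$ of cells. A basis vector then has squared norm $1/\#\mathcal O$ in each cell of its orbit.

**Three bounds in Case II.** The space $\mathcal H_B$ is the Heisenberg representation of $B/\Lambda\simeq\mathbb F_p^2$, on which $G$ acts through a non-split maximal torus. Gurevich, Hadani and Sochen [20] proved that unit eigenvectors $\psi,\psi'$ of such a torus satisfy
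$$|\langle T_p(v)\psi,\psi'\rangle|\lesssim p^{-1/2},\qquad|\langle\phi,\psi'\rangle|\lesssim p^{-1/2}.\tag{8}$$
Here $v\in B\setminus\Lambda$, and $\phi\in\mathcal H_B$ is any unit eigenvector of such a $T_p(v)$. The first is their auto- and cross-correlation bound. The second is their supremum bound, applied to a conjugate torus.

The third bound is elementary. Eigenvectors of two non-commuting translations in dimension $p$ have overlap $p^{-1/2}$. So for non-central cells built on different lattices $\Lambda_z$, the lines $T_p(v)\mathcal H_C$ and $\mathcal H_{C'}$ have overlap at most $p^{-1/2}$.

**Orbits.** For a non-central orbit, choose a point $z_0$ in one of its cells and set $\alpha=|z_0|$, $\nu={\rm Nm}\,z_0$. For the central orbit set $\alpha=\rho$, $\nu=0$. All points $z$ in the cells of a non-central orbit satisfy
$$|z|=\alpha,\qquad|{\rm Nm}\,z-\nu|\le\alpha\sigma.\tag{9}$$
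This is immediate in Case I. In Case II, write $z=z_0(1+s+t\sqrt D)$ with $|s|\le\sigma/\alpha$ and $|t|\le\rho/\alpha$, and note that $|t|^2\le\sigma/\alpha$.

The stabilizer of a cell is $\{g\in G:|g-1|\le\rho/\alpha\}$. To see this for a non-central cell in Case II, note that such a $g=1+s+t\sqrt D$ of norm one has $|s|\le|t|^2$. Distinct cells of an orbit thus lie in distinct cosets of $B$.

For $\xi\le1$ in $|K^\times|$, the subgroup $\{|g-1|\le\xi\}$ has Haar measure $\asymp\xi$ in $G$. Hence $\#\mathcal O\asymp\alpha/\rho$, and a ball of any radius $\xi$ meets $O(1+\xi/\rho)$ cells of $\mathcal O$.

**The estimate.** Let $\psi,\psi'$ have parameters $(\alpha,\nu)$ and $(\alpha',\nu')$. By symmetry we assume $\alpha\ge\alpha'$. We may also assume $F(v)\ne0$, which forces $|v|\le\alpha$. Put
$$r_\pm=(\sqrt\nu\pm\sqrt{\nu'})^2,\qquad\delta=\min_\pm|{\rm Nm}\,v-r_\pm|.$$
To obtain (7), we prove
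$$|F(v)|^2\lesssim h/\delta,\qquad|F(v)|^2\lesssim\sqrt h/|v|.\tag{10}$$
Let $I$ be the number of pairs of cells from the two orbits with $(C+v)\cap C'\ne\emptyset$. Each cell occurs in at most one pair. Let $\theta\le1$ be the largest overlap between the corresponding normalized components of $T_p(v)\psi$ and $\psi'$. Then
$$|F(v)|\lesssim I\theta\rho/\sqrt{\alpha\alpha'}.\tag{11}$$

*Both orbits central.* It suffices to show $|F|^2\lesssim h/|v|^2$. This is trivial except in Case II with $|v|=\rho$, where it is the first bound of (8).

*Only the orbit of $\psi'$ central.* Here $I=1$, $|v|=\alpha$ and $\delta\le\alpha\rho$. We have $\theta^2\rho^2\lesssim h$, using the second bound of (8) in Case II. Thus $|F|^2\lesssim h/(\alpha\rho)$, which gives (10).

*Neither orbit central.* Take $z\in C'\cap(C+v)$, and put $y=z\bar v$ and $b={\rm Nm}\,v+\nu'-\nu$. Applying (9) to $z$ and $z-v$ gives
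$$|y+\bar y-b|\le\alpha\sigma,\qquad|y\bar y-\nu'\,{\rm Nm}\,v|\le\alpha'\sigma|v|^2.\tag{12}$$
Since $|y|=\alpha'|v|$, it follows that
$$|y^2-by+\nu'\,{\rm Nm}\,v|\le\alpha\alpha'\sigma|v|.$$
This quadratic polynomial in $y$ has discriminant $\mathcal D=({\rm Nm}\,v-r_+)({\rm Nm}\,v-r_-)$. Factoring it, we find that $z$ lies in one of two fixed balls of radius
$$\xi=\min\Big(\frac{\alpha\alpha'\sigma}{|\mathcal D|^{1/2}},\ \Big(\frac{\alpha\alpha'\sigma}{|v|}\Big)^{1/2}\Big).$$
Therefore $I\lesssim1+\xi/\rho$, and (11) becomes
$$|F(v)|^2\lesssim\frac{\theta^2\rho^2}{\alpha\alpha'}+\frac{\xi^2}{\alpha\alpha'}.$$
As $|r_+-r_-|\asymp\alpha\alpha'$, we have $|\mathcal D|\gtrsim\alpha\alpha'\delta$. The second term is thus $\lesssim\min(\sigma^2/\delta,\sigma/|v|)$, as required. The first term is at most $\sigma/|v|$, because $\alpha'\ge\rho^2/\sigma$. It remains to show
$$\theta^2\rho^2\delta\lesssim h\alpha\alpha'.$$

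Expanding the norm of $v=z-(z-v)$ gives $\delta\le\alpha\alpha'$, which settles Case I. In Case II, $\nu\nu'$ has even valuation, so $r_\pm\in K$. Either $\delta\le\alpha\alpha'/p$, and we are done, or $\delta=\alpha\alpha'$ and $|\mathcal D|=(\alpha\alpha')^2$.

In the latter situation, (12) gives $|(y-\bar y)^2-\mathcal D|\le\alpha^2\alpha'\sigma<|\mathcal D|$. Hence $|\omega(z,z-v)|=|y-\bar y|=\alpha\alpha'$, so the directions of $z$ and $z-v$ are distinct modulo $p$. Thus $\Lambda_z\ne\Lambda_{z-v}$ for every contributing pair, and $\theta^2\le1/p$. This proves (10).

### 4.3 Powers of a splitting prime

Suppose now that $D$ is a square in $\mathbb Q_p$. In eigencoordinates of $S$, the representation acts on $L^2(\mathbb Q_p)$. Up to phases,
$$T_p(n)f(x)=e_p(bx)f(x-a),\qquad V_gf(x)=f(x/g).$$
Here $a,b$ are linear in $n$, and $ab=cQ(n)/N$ for a constant with $|c|\asymp1$. The group $G$ is a subgroup of $\mathbb Z_p^\times$ of index $O(1)$.

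We take any orthonormal eigenbasis of $V_{g_0}$ in $\mathcal H_p$. Its members are fixed by $T_p(dN\mathbb Z_p^2)$. They are therefore supported in $|x|\lesssim1$ and constant on balls of some radius $\asymp h$. We expand them in the functions
$$f_{\chi,\alpha}(x)=\alpha^{-1/2}\chi(x)\,\mathbf 1_{|x|=\alpha},$$
where $\chi$ is a character of $\mathbb Q_p^\times$ with $\chi(p)=1$.

For a given eigenvector only $O(1)$ characters occur, since their restriction to $G$ is prescribed. There are $O(k)$ relevant spheres outside the small ball about 0, and the spheres inside it give a geometric series. The sum of the moduli of the coefficients is thus $O(\sqrt k)$.

In Appendix A we attach a number $\nu\in\mathbb Q_p$ to each $\chi$, and prove that, with $r_\pm=(\sqrt\nu\pm\sqrt{\nu'})^2$,
$$|\langle T_p(n)f_{\chi,\alpha},f_{\chi',\alpha'}\rangle|\lesssim\min\big(|(ab-r_+)(ab-r_-)|^{-1/4},\ |ab|^{-1/4}\big).\tag{13}$$
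Summing over the two expansions gives (7), with the $O(1)$ numbers $r=Nr_\pm/c$. This completes the proof of Lemma 2.

### 4.4 $N$ composite

Let $\mathcal B_N$ be the tensor product of the local bases. It is an orthonormal eigenbasis of $U$. For $\psi,\psi'\in\mathcal B_N$, put $F(n)=\langle T(n)\psi,\psi'\rangle$. Lemma 2, the Chinese remainder theorem and the divisor bound give a set $\mathcal R$ of $O(N^\varepsilon)$ residues modulo $N$ such that, for $n\ne0$,
$$|F(n)|^2\lesssim N^{\varepsilon-1}\max_{r\in\mathcal R}\gcd(Q(n)-r,N),\qquad|F(n)|^4\lesssim N^{\varepsilon-1}|n|^2.\tag{14}$$

Let $1\le L\le\sqrt N$. On the box $0<|n|_\infty<L$, the form $Q$ takes non-zero values of size $O(L^2)$. Each value is taken $O(N^\varepsilon)$ times. Indeed, $\mathbb Q(\sqrt D)$ has $O(N^\varepsilon)$ ideals of the relevant norm, and each has $O(\log 2L)$ generators whose two conjugates are $O(L)$. Hence, for any modulus $t$ and residue $r$,
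$$\#\{0<|n|_\infty<L:\ Q(n)\equiv r\bmod t\}\lesssim N^\varepsilon(1+L^2/t).\tag{15}$$

Call $n$ *exceptional* if $\gcd(Q(n)-r,N)>L^2$ for some $r\in\mathcal R$. Summing (15) over $r$ and over the divisors $t>L^2$ of $N$ shows that there are $O(N^\varepsilon)$ exceptional points. For these we use the second bound of (14).

For the other points we use the first bound. By (15), each pair $(r,t)$ with $t\mid N$ and $t\le L^2$ contributes $O(N^{\varepsilon-1}L^2)$ to $\sum|F|^2$. We have proved:

**Proposition 2.** *For $\psi,\psi'\in\mathcal B_N$ and $1\le L\le\sqrt N$, one can write $|F|=F_1+F_2$ on $\{0<|n|_\infty<L\}$, with $F_1,F_2\ge0$ and*
$$\|F_1\|_{\ell^2}\lesssim N^\varepsilon(L^2/N)^{1/2},\qquad\|F_2\|_{\ell^1}\lesssim N^\varepsilon(L^2/N)^{1/4}.$$

## 5. Asymptotic properties of the zero patterns

### 5.1 A complete eigenbasis for every $N$

Let $\psi=\sum_{j=1}^mc_j\psi_j$ be a unit vector, with distinct $\psi_j\in\mathcal B_N$. Since $\sum_{i,j}|c_ic_j|\le m$, the element $|\langle T(n)\psi,\psi\rangle|$ is majorized by a sum $F_1+F_2$ as in Proposition 2, with both norms multiplied by $m$.

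Let $L_0$ be the largest power of 2 with $L_0^2\le N^{1-5\varepsilon}/m^4$. For $L\le L_0$ we get
$$\|F_2\|_{\ell^1}\lesssim N^{-\varepsilon/4},\qquad V(L)\lesssim m^2N^{2\varepsilon-1}L^2.$$
If $N$ is large and $L_0\ge1$, Proposition 1 applies and yields
$$E(\psi)\lesssim m^4N^{5\varepsilon-1}+m^2N^{2\varepsilon-1}\log N.$$
If $N$ is bounded or $L_0<1$, this bound follows from $E(\psi)<160$. Renaming $\varepsilon$ and using Lemma 1, we obtain our main result.

**Proposition 3.** *Let $S\in{\rm SL}(2,\mathbb Z)$ be hyperbolic and $\varepsilon>0$. For every $N$, every invariant $\kappa$, and every unit vector $\psi$ spanned by $m$ members of the orthonormal eigenbasis $\mathcal B_N$,*
$$W_2(\mu_\psi,dx)\lesssim m^2N^{-1/2+\varepsilon},\qquad\Big|\int f\,d\mu_\psi-\int f\,dx\Big|\lesssim m^4N^{-1+\varepsilon}\|\Delta f\|_\infty .$$
*In particular, every member of $\mathcal B_N$ satisfies (1).*

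To translate this into counts of zeros, let $Z(x,R)$ be the number of zeros in the disc of centre $x$ and radius $R\le1/4$. Write $W=W_2(\mu_\psi,dx)$. Moving a point by a distance $s$ changes its membership in the disc only for a set of centres of area $O(Rs)$. Integrating over an optimal transport plan gives
$$\int\Big|\frac{Z(x,R)}{\pi R^2N}-1\Big|\,dx\lesssim\frac WR .$$
Next, the mass moved further than $s$ is at most $W^2/s^2$. For $s\le R$ this gives $|Z/N-\pi R^2|\lesssim Rs+W^2/s^2$. When $W\le R^2$, the choice $s=(W^2/R)^{1/3}$ yields
$$\sup_x\Big|\frac{Z(x,R)}{\pi R^2N}-1\Big|\lesssim\Big(\frac W{R^2}\Big)^{2/3}.$$
Thus, uniformly over $\mathcal B_N$, we have $Z(x,R)\sim\pi R^2N$ outside a set of centres of area $o(1)$ when $R\ge N^{-1/2+\varepsilon}$. The same holds for all centres when $R\ge N^{-1/4+\varepsilon}$.

### 5.2 Arbitrary eigenstates

Appendix B shows that every eigenvalue of $U$ has multiplicity $O(N^{1+\varepsilon}/P(N))$, and that
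$$P(N)\lesssim N^\varepsilon\,t\,P(N/t)\qquad\text{for }t\mid N.\tag{16}$$

**Proposition 4.**

(a) *Every eigenstate satisfies $W_2(\mu_\psi,dx)\lesssim(N/P(N))^2N^{-1/2+\varepsilon}$.*

(b) *If the prime factors of $N$ lie in a fixed finite set, every eigenstate satisfies (1), with a constant depending also on that set.*

(c) *Assume the Riemann hypothesis for Dedekind zeta functions. For each $\varepsilon>0$ there is a set of $N$ of density one on which every eigenstate satisfies (1).*

(d) *For every $N$ and every orthonormal eigenbasis $(\psi_j)$,*
$$\frac1N\sum_jW_2(\mu_{\psi_j},dx)^2\lesssim\frac{N^\varepsilon}{P(N)}.$$

*Proof.* Each eigenspace is spanned by members of $\mathcal B_N$, so Proposition 3 applies with $m\lesssim N^{1+\varepsilon}/P(N)$. This gives (a). For fixed $p$, the $p$-part of $P(p^k)$ is at least a constant times $p^k$. In (b), $N/P(N)$ is therefore bounded. For (c), Kurlberg [21] proved under the stated hypothesis that $P(N)\ge N^{1-\varepsilon}$ on a set of density one.

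For (d), let $o(n)$ be the length of the $S$-orbit of $n$ modulo $N$. In an eigenstate, $T(n)$ has the same expectation as $o(n)^{-1}\sum_{0\le i<o(n)}T(S^in)$. The squared Hilbert–Schmidt norm of this average is $N/o(n)$.

The matrix $S^{o(n)}$ fixes both $n$ and $Sn$ modulo $N$, so it is the identity modulo $N/\gcd(Q(n),N)$. By (16),
$$\frac1N\sum_j|\langle T(n)\psi_j,\psi_j\rangle|^2\le\frac1{o(n)}\lesssim\frac{N^\varepsilon\gcd(Q(n),N)}{P(N)}.$$
On $0<|n|_\infty<L$ the gcd is $O(L^2)$, so by (15) its sum is $O(N^\varepsilon L^2)$. For large $N$, we apply Proposition 1 with $F_2=0$ and $L_0^2\asymp N/\log(72N)$, and average over $j$. The term $L_0^{-2}$ is absorbed because $P(N)\lesssim N^{1+\varepsilon}$. Lemma 1 concludes the proof. ∎

Unconditionally, $P(N)\ge N^{1/2}$ on a set of density one [7]. For these $N$, part (d) gives $W_2\le N^{-1/4+\varepsilon}$ for almost all members of any eigenbasis.

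### 5.3 Can the rates be improved?

The discs of radius $(2\pi N)^{-1/2}$ about any $N$ points cover at most half of the torus. Hence $W_2^2\ge1/(4\pi N)$ for every zero pattern.

Similarly, a grid of $\lceil\sqrt{2N}\,\rceil^2$ squares has at least $N$ squares with no zero in their interior. Placing a bump of height $1/N$ in each produces a function $f$ with $\|f\|_{C^2}\lesssim1$, $\int f\,d\mu_\psi=0$ and $\int f\,dx\gtrsim1/N$. Both exponents in (1) are therefore optimal.

For general $N$, a choice of basis is also necessary. An eigenspace of dimension $m$ contains a state with a zero of order at least $m-1$ at a prescribed point, and then $W_2\gtrsim(m-1)/N$. Along the short periods of [22] there are eigenspaces with $m\gtrsim N/\log N$. So no power of $N$ can be a rate for all eigenstates and all $N$.

## 6. Concluding remarks

In transport distance, and against $C^2$ observables, the regularity of the lattice eigenstates of [2] extends up to a factor $N^\varepsilon$ to a full eigenbasis, for every value of Planck's constant. The large matrix elements that occur at prime powers do not affect this, because they sit on too few frequencies to open a hole.

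The lattices keep two advantages that we have not recovered. Their errors are smaller for very smooth observables, and they are uniform in *every* disc of radius much larger than $N^{-1/2}$. For $\mathcal B_N$, our estimates still allow rare holes of radius up to about $N^{-1/4}$. We also do not claim that the dependence on $m$ in Proposition 3 is sharp.

## Appendix A. A $p$-adic oscillatory integral

We prove (13). Put $\tau=1/p$ for good $p$ and $\tau=1/p^2$ for bad $p$. Every character satisfies
$$\chi(1+t)=e_p(\nu\log(1+t))\qquad(|t|\le\tau)$$
for some $\nu$, determined modulo the ball of radius $1/\tau$. We choose $\nu$ in a fixed set of representatives containing 0. Thus $|\nu|\le1/\tau$ implies $\nu=0$, and $|\nu-\nu'|\le1/\tau$ implies $\nu=\nu'$.

Exchanging the two functions, or dilating $x$ by a power of $p$, leaves the right side of (13) unchanged. We may therefore assume $\alpha'=1\le\alpha$. The left side is then $\alpha^{-1/2}|J|$, where
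$$J=\int_X\chi(x-a)\overline{\chi'(x)}\,e_p(bx)\,dx,\qquad X=\{|x|=1,\ |x-a|=\alpha\}.$$
The set $X$ is a union of balls of radius $1/p$, and is empty unless $|a|\le\alpha$. Note that $ab\ne0$. Choose $\varpi\in\mathbb Q_p$ with $|\varpi|=1/\alpha$, and set
$$A(x)=\varpi\big(bx^2+(\nu-\nu'-ab)x+\nu'a\big)=\varpi b\,(x-x_1)(x-x_2).$$
Its discriminant is $\mathcal D_A=\varpi^2(ab-r_+)(ab-r_-)$. Let $M$ be the largest absolute value of its coefficients. We claim that
$$|J|\lesssim\min\big(|\mathcal D_A|^{-1/4},\,M^{-1/3}\big).\tag{17}$$
This implies (13). The first bound is immediate. For the second, $|J|\le1$ gives $|J|^4\lesssim1/M\le\alpha/|b|\le\alpha^2/|ab|$.

### A.1 The case $M\le1/\tau$

Since $|\mathcal D_A|\le M^2$, the claim is trivial unless $p$ is good and $M=p$. We must then show $|J|\lesssim p^{-1/2}$. Expanding the logarithm leaves three possibilities.

- If $\alpha=|a|=1$, then $\nu=\nu'=0$ and $|b|=p$. The integrand is $\chi(x-a)\overline{\chi'(x)}e_p(bx)$.
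- If $\alpha=1>|a|$, then $\nu=\nu'$ and $\max(|b|,|\nu a|)=p$. The integrand is $(\chi\overline{\chi'})(x)\,e_p(bx-\nu a/x)$.
- If $\alpha>1$, then $|a|=\alpha$, $\nu'=0$ and $\max(|b/a|,|b-\nu/a|)=p$. Since $\nu/a^2\equiv b/a$ modulo $\mathbb Z_p$, the integrand is a constant phase times $\overline{\chi'(x)}\,e_p\big((b-\nu/a)x-bx^2/(2a)\big)$.

In each case $pJ$ is a sum over $\mathbb F_p$, with at most two points removed. Its terms are multiplicative characters of linear functions, times an additive character of a non-constant rational function of degree at most 2. By Weil's bound [23], such a sum is $O(\sqrt p)$.

### A.2 The case $M>1/\tau$

For $x\in X$ and $|t|\le\tau$, the integrand at $x+t$ is its value at $x$ times $e_p(\phi_x(t))$, where
$$\phi_x(t)=\nu\log\Big(1+\frac t{x-a}\Big)-\nu'\log\Big(1+\frac tx\Big)+bt .$$
We have $\phi_x'(t)=A(x+t)\eta_x(t)$, where $\eta_x\in\mathbb Z_p[[t]]$ has a unit constant term.

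To a ball in $\mathbb Z_p$ of centre $x$ and radius $\ell$ we attach
$$\gamma=|\varpi b|\,\ell\prod_{j=1,2}\max(\ell,|x-x_j|).$$
This is the largest absolute value of a coefficient of $t\mapsto\lambda A(x+\lambda t)$, where $|\lambda|=\ell$. It is therefore an integral power of $p$, equal to $M$ for the ball $\mathbb Z_p$. It satisfies
$$\gamma\ge|\mathcal D_A|^{1/2}\ell^2,\qquad\gamma\ge M\ell^3.\tag{18}$$
Call the ball *critical* if $|x-x_j|<p\ell$ for some $j$. The critical balls belonging to one root are nested.

Take a ball with $\gamma>1/\tau$, and divide it into $p$ children of radius $\ell$. Let $x\in X$ lie in a non-critical child. Then $|A(x)|=\gamma/(p\ell)$, and the $i$-th Taylor coefficient of $\phi_x'$ is at most $|A(x)|(p\ell)^{-i}$.

Since $\tau^{i-1}<|i|$ for $i\ge2$, the map $\phi_x$ multiplies all distances on $\{|t|\le\tau p\ell\}$ by $|A(x)|$. It thus maps this ball uniformly onto a ball of radius $\tau\gamma>1$, over which $e_p$ has mean zero. Non-critical children therefore contribute nothing to $J$.

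We start from $\mathbb Z_p$, discard the children outside $X$, and keep dividing the critical ones while $\gamma>1/\tau$. We end with at most two balls, each with $\ell\le1/p$ and $\gamma\le1/\tau$. On each of them the integral is
$$O\big(\ell\min(\gamma^{-1/2},\gamma^{-1/3})\big).$$
This is trivial if $p$ is bad or $\gamma\le1$. Otherwise $p\ge5$ and $\gamma=p$. The coefficient of $t^i$ in $\phi_x(\lambda t)$ is then at most $p^{4-i}/|i|\le1$ for $i\ge4$, while the largest coefficient with $1\le i\le3$ has absolute value $p$. The integral is $\ell/p$ times an exponential sum over $\mathbb F_p$ with a polynomial phase of degree 1, 2 or 3. Weil's bound makes it $O(\ell p^{-1/2})$.

Together with (18), this proves (17).

## Appendix B. Periods and multiplicities

If $p\mid g$, the binomial formula gives $P(gp)\le pP(g)$. If $p\nmid g$, then $P(gp)\le P(p)P(g)\le2pP(g)$. Iterating loses at most a factor 2 for each distinct prime factor of $N$, which proves (16).

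For $i\ge1$, write $S^i=I+gY$ with $Y$ a primitive integer matrix. The integer matrices commuting with $S$ form a ring $\mathbb Z[S_0]$, whose discriminant $D_0$ divides $D$. So $Y=xI+yS_0$ with $x,y$ coprime.

The condition $\det S^i=1$ gives ${\rm tr}\,Y=-g\det Y$. Hence $\det Y$ divides $({\rm tr}\,Y)^2-4\det Y=y^2D_0$. As $\det Y\equiv x^2$ modulo $y$, it is coprime to $y$, and so divides $D$. By the Smith normal form, $S^i$ fixes at most $D\gcd(g,N)^2$ vectors modulo $N$.

The quantity $|{\rm tr}\,U^i|^2$ is the trace of conjugation by $U^i$ on ${\rm End}\,\mathcal H$. By (2), it is at most the number of these fixed vectors. Thus $|{\rm tr}\,U^i|\lesssim\gcd(g,N)$.

A multiplicity $m$ is at most the mean of $|{\rm tr}\,U^i|$ over $i\ge1$. A given $t\mid N$ divides $g$ for a proportion $1/P(t)$ of the exponents $i$. Using (16), we conclude that
$$m\lesssim\sum_{t\mid N}\frac t{P(t)}\lesssim\frac{N^{1+\varepsilon}}{P(N)}.$$
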